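# Straggler Mitigation in Distributed Matrix Multiplication: Reaching the Cut-Set Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coded multiplication of two matrices that are split into $p\times m$ and $p\times n$ blocks. Yu, Maddah-Ali and Avestimehr located the optimum linear recovery threshold between $R$ and $2R-1$, where $R$ is the bilinear complexity of the block product. We remove both the factor of 2 and the unknown quantity $R$ on a large range of partitions. Let $d_1\le d_2\le d_3$ be $p,m,n$ in increasing order. If $\ln d_1\le(1-\varepsilon)\ln d_2\ln d_3/\ln(d_2d_3)$, then the optimum threshold is $(1+O(d_2^{-\delta}))\max\{pm,pn,mn\}$ for some $\delta=\delta(\varepsilon)>0$. This meets the cut-set bound, which also applies to nonlinear codes. For partitions $(n^a,n,n)$ the result covers every $a<1/2$. The recent determination of the dual exponent of matrix multiplication shows that $1/2$ cannot be increased.

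## I. Introduction

When a large matrix product is spread over many workers, the slowest workers determine the running time. Coding lets the master ignore them. The quality of a code is measured by its *recovery threshold*, the least $K$ such that any $K$ responses determine the product.

Suppose the inputs are split into $p\times m$ and $p\times n$ blocks, and each worker multiplies one coded block of each. Polynomial codes [2] attain the optimum threshold $mn$ when $p=1$, and MatDot codes [3] attain $2p-1$ when $m=n=1$. For general partitions, Yu, Maddah-Ali and Avestimehr [1] proved

$$R(p,m,n)\le K^*_{\rm linear}\le\min\{pmn+p-1,\ 2R(p,m,n)-1\},\tag{1}$$

where $R(p,m,n)$ is the bilinear complexity of multiplying an $m\times p$ matrix by a $p\times n$ matrix. To our knowledge, (1) has remained the best general bound; see also [4].

The natural benchmark is the cut-set bound

$$M=\max\{pm,pn,mn\}.$$

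Once $p,m,n\ge2$, the upper bound in (1) is at least $2M-1$, whatever the value of $R$. Faster matrix multiplication algorithms alone therefore cannot bring it down to $M$.

We show that $(1+o(1))M$ is achievable even when the smallest parameter is a substantial power of the other two. The proof has two parts. The first is a code, the *aligned polynomial code*, that turns a bilinear algorithm into a straggler-tolerant scheme for a refined partition at almost no extra cost. The second determines $R(p,m,n)$ up to a factor $1+o(1)$.

The code combines two earlier ideas. Cross subspace alignment [5] lets several groups of products share their interference, but needs several products per worker. We merge these into one product using a variant of the simultaneous double product construction of Cohn, Kleinberg, Szegedy and Umans [6].

The second part concerns rectangular matrix multiplication. Brockett and Dobkin [7] treated logarithmic width. Coppersmith [8] proved $R(n^a,n,n)=O(n^2\log^2n)$ for $a$ up to about $0.172$, and Lee [9] recently obtained $O(n^2)$ below that exponent, over every field. Extending OpenAI's proof of $\omega\le9/4$ [10], Uznański [11] proved $R=M^{1+o(1)}$ on the region that we consider; see [12] for arbitrary fields. We follow the strategy of [10], [11], which splits polynomial multiplication into blocks and then separates the blocks. Those arguments, and their variants such as [13], lose unbounded factors through degenerations and type classes. We need exact versions that lose only a vanishing fraction of the outputs.

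## II. System Model and Problem Formulation

We use the model of [1]. The master wants $A^\top B$, where $A\in\mathbb F^{s\times r}$ and $B\in\mathbb F^{s\times t}$. Each of $N$ workers holds a function $\tilde A_i\in\mathbb F^{\frac sp\times\frac rm}$ of $A$ and a function $\tilde B_i\in\mathbb F^{\frac sp\times\frac tn}$ of $B$, and returns $\tilde A_i^\top\tilde B_i$. A code is *linear* if $\tilde A_i$ and $\tilde B_i$ are linear combinations of the input blocks and the master decodes by linear combinations of the responses. The least recovery threshold is $K^*_{\rm linear}$ among linear codes and $K^*$ among all codes.

We assume $|\mathbb F|\ge N\ge R(p,m,n)$. The second inequality is the condition for a linear code to exist [1]. Then $K^*_{\rm linear}\le N$, so in proving an upper bound we may assume that $N$ is at least that bound.

A *tensor* is a bilinear map, identified with its trilinear form. Legs 1 and 2 are the inputs, and leg 3 is the output. We use the following notation.

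- $c(T)$ is the dimension of the output space, and $T$ is *full* if its values span that space.
- $S\ge T$ means that $T$ is obtained from $S$ by linear maps on the three legs.
- $u\odot T$ is the direct sum of $u$ copies of $T$.
- $\langle m,p,n\rangle$ is the product of an $m\times p$ and a $p\times n$ matrix, and $\mathbf 1=\langle1,1,1\rangle$.
- $P(a,b)$ multiplies a polynomial of degree $<a$ by one of degree $<b$.

Thus $R(p,m,n)$ is the least $R$ with $R\odot\mathbf 1\ge\langle m,p,n\rangle$. It is symmetric in its arguments, and monotone and subadditive in each.

**Lemma 1.** If $P(a,b)\ge\langle m,p,n\rangle$, then $K^*_{\rm linear}\le a+b-1$.

*Proof.* Apply the two input maps to the blocks of $A$ and $B$, obtaining two polynomials with matrix coefficients. Give the workers their values at distinct points. Any $a+b-1$ responses determine the product polynomial. The output map then yields $A^\top B$, because a bilinear identity remains valid for blocks. ∎

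## III. Main Results

Our first result holds for all parameters.

**Theorem 1.** There is an absolute constant $C$ such that, for all $p,m,n,k\ge1$, each of the partitions $(p,km,kn)$, $(kp,km,n)$ and $(kp,m,kn)$ satisfies

$$K^*_{\rm linear}\le(1+Ck^{-1/52})\,k^2R(p,m,n).$$

*Remark 1.* Combining an optimal algorithm for $(p,m,n)$ with the schoolbook algorithm takes $k^2R(p,m,n)$ workers and guarantees no straggler tolerance. The conversion in [1] doubles this number. Theorem 1 tolerates any number of stragglers at a vanishing relative cost, uniformly in $p,m,n$.

From now on, $d_1\le d_2\le d_3$ are $p,m,n$ in increasing order, so $M=d_2d_3$. We consider partitions with

$$\ln d_1\le(1-\varepsilon)\,\frac{\ln d_2\,\ln d_3}{\ln d_2+\ln d_3}.\tag{2}$$

Our main result is the following.

**Theorem 2.** For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $d_0$ such that every partition satisfying (2) and $d_2\ge d_0$ has

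$$M\le K^*_{\rm linear}\le(1+d_2^{-\delta})\,M.$$

If $\mathbb F$ is finite and $s\ge\min\{r,t\}$, the same bounds hold for $K^*$.

*Remark 2.* The constants do not depend on $N$ or on the field. If $\ln p,\ln m,\ln n$ are independent and uniform on $[0,T]$, the probability of (2) tends to $2-2\ln2\approx0.61$ as $\varepsilon\to0$.

When the two larger parameters are equal, the range is optimal up to its endpoint.

**Corollary 1.** Fix an infinite field and $a\in[0,1]$, and let the partition be any ordering of $(\lceil n^a\rceil,n,n)$. For some $\delta=\delta(a)>0$ and all large $n$,

$$n^2\le K^*_{\rm linear}\le n^2+n^{2-\delta}\quad\text{if }a<\tfrac12,\qquad\qquad K^*_{\rm linear}\ge n^{2+\delta}\quad\text{if }a>\tfrac12 .$$

The second statement rests on the lower bound of [14], [15], which is used nowhere else in this paper.

The bound on bilinear complexity behind Theorem 2 is as follows.

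**Theorem 3.** For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $d_0$ such that (2), $d_2\ge d_0$ and $|\mathbb F|\ge M$ imply $R(p,m,n)\le(1+d_2^{-\delta})M$.

*Remark 3.* Over large fields this gives $R(\lceil n^a\rceil,n,n)=(1+o(1))n^2$ for all $a<1/2$. The previous bounds were $O(n^2)$ for $a<0.172\ldots$ [9] and $n^{2+o(1)}$ for $a\le1/2$ [11], [12].

Section IV proves Theorem 1, and Section V gives the converses. Section VI proves Theorem 3 and completes Theorem 2.

## IV. Aligned Polynomial Code

Since $R(p,m,n)\odot\langle k,1,k\rangle\ge\langle km,p,kn\rangle$, the task is to encode a batch of independent outer products.

### A. Illustrating Example

Take two groups, each consisting of $h$ outer products of size $k\times k$. Assign distinct field elements to the $2h$ products. Let $f_{j,u}$, of degree $<h$, interpolate the $u$-th entries of the first factors in group $j$. Let $g_{j,v}$, of degree $<2h$, interpolate the $v$-th entries of the second factors in group $j$ and vanish on the other group. Consider

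$$\Big(\sum_{u=1}^k f_{1,u}(x)y^u+f_{2,u}(x)z^u\Big)\Big(\sum_{v=1}^k g_{1,v}(x)z^v+g_{2,v}(x)y^v\Big).$$

For $u,v\ge1$, the coefficient of $y^uz^v$ is $f_{1,u}g_{1,v}+f_{2,v}g_{2,u}$. Its values at the $2h$ points are desired outputs. Terms that mix the two groups involve only $y$ or only $z$, so they occupy just $4k-2$ monomials in $y,z$. Thus fewer than $3h(k^2+4k)$ coefficients carry $2hk^2$ outputs, an overhead of about $3/2$. With $J$ groups the overhead will be $1+O(1/J)$.

### B. General Coding Design

We first choose the exponents.

**Lemma 2.** For every $J\ge2$ there are integers $\kappa\le(2J)^{50}$, $\Gamma\le(1-1/J)^{-2}\kappa^2$ and $\Gamma'\le\Gamma/J$, and sets $U_j\subset[0,\Gamma')$, $V_j\subset[0,\Gamma)$ of $\kappa$ integers each, for $1\le j\le J$, such that:

1. the $\kappa^2$ sums $u+v$ with $u\in U_j$, $v\in V_j$ are distinct;
2. every $U_j+V_j$ is disjoint from every $U_i+V_{i'}$ with $i\ne i'$.

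*Proof.* Let $g=\lceil\log_2J\rceil$. The Gilbert–Varshamov bound gives $J$ binary words of length $24g$ at pairwise distance at least $6g$. Consider integers with $50g$ digits in base 4. Let $S_j$ consist of the lowest $g$ positions and, within the next $48g$ positions, the support of the $j$-th word followed by its complement. Then $|S_j|=25g$, the set $S_j$ avoids the top $g$ positions, and each *difference set* $S_{i'}\setminus S_i$ with $i\ne i'$ has size at least $6g$.

For a set $S$ of $25g$ positions, call an integer *$S$-admissible* if its digits vanish outside $S$ and it has a digit $\ge2$ in every difference set $Z$ with $|Z\cap S|\ge3g$. By the union bound, there are at least $(1-J^22^{-3g})4^{25g}\ge(1-1/J)4^{25g}$ such integers. Put

$$\kappa=\lceil(1-1/J)4^{25g}\rceil,\qquad\Gamma=4^{50g},\qquad\Gamma'=4^{49g}.$$

Let $U_j$ consist of $\kappa$ integers admissible for $S_j$, and let $V_j$ consist of $\kappa$ integers admissible for the complement of $S_j$.

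Property 1 holds because $u$ and $v$ use disjoint digits. Every difference set has $3g$ positions in $S_j$ or in its complement. Hence each element of $U_j+V_j$ has a digit $\ge2$ in every difference set. If instead $u\in U_i$ and $v\in V_{i'}$ with $i\ne i'$, both have zero digits on $S_{i'}\setminus S_i$. The digits of $u+v$ there are carries, so they are at most 1. This proves property 2. ∎

*Proof of Theorem 1.* Take $Jh$ outer products, indexed by pairs $(j,l)$ with $j\le J$ and $l\le h$. Let their factors be $(\alpha_{j,l,u})_{u\in U_j}$ and $(\beta_{j,l,v})_{v\in V_j}$. Choose distinct $x_{j,l}\in\mathbb F$. Define $f_{j,u}$ of degree $<h$ and $g_{j,v}$ of degree $<Jh$ by

$$f_{j,u}(x_{j,l})=\alpha_{j,l,u},\qquad g_{j,v}(x_{j,l})=\beta_{j,l,v},\qquad g_{j,v}(x_{j',l})=0\quad(j'\ne j).$$

With $\Delta=(J+1)h$, set

$$\tilde A(x)=\sum_j\sum_{u\in U_j}f_{j,u}(x)x^{\Delta u},\qquad\tilde B(x)=\sum_j\sum_{v\in V_j}g_{j,v}(x)x^{\Delta v}.$$

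Each $f_{i,u}g_{i',v}$ has degree $<\Delta$. So $\tilde A\tilde B$ determines, for each $w$, the sum $F_w$ of these products over all terms with $u+v=w$. Let $u\in U_j$ and $v\in V_j$. By Lemma 2, $F_{u+v}$ contains only terms with $i=i'$, and at most one for each $i$. Hence $F_{u+v}(x_{j,l})=\alpha_{j,l,u}\beta_{j,l,v}$. This shows that

$$P(a,b)\ge Jh\odot\langle\kappa,1,\kappa\rangle,\qquad a=\Delta\Gamma',\quad b=\Delta\Gamma,\quad 2a+b\le(1+O(1/J))\,Jh\kappa^2.$$

Write $R=R(p,m,n)$ and choose $J=\lfloor k^{1/52}/2\rfloor$. If $J<2$, the theorem follows from (1) for any $C\ge4$. Otherwise $J\kappa\le k^{51/52}$. Put $\rho=\lceil k/(J\kappa)\rceil$ and $h=\rho^2JR$. Since $k\le\rho J\kappa\le(1+k^{-1/52})k$, we obtain

$$P(a,b)\ge R\odot\langle k,1,k\rangle,\qquad 2a+b\le(1+O(k^{-1/52}))\,k^2R.\tag{3}$$

We may assume $N\ge2a+b$, so the points $x_{j,l}$ exist. Lemma 1 now handles $(p,km,kn)$.

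Next exchange legs 2 and 3 in (3). The right side becomes $R\odot\langle1,k,k\rangle\ge\langle m,kp,kn\rangle$. The left side becomes $(f,w)\mapsto(\sum_{i<a}f_iw_{i+j})_{j<b}$. These outputs are coefficients of the product of $w$ with the reversal of $f$, so this map is obtained from $P(a,a+b-1)$. Lemma 1 gives threshold at most $2a+b$ for $(kp,m,kn)$. Exchanging the two inputs handles $(kp,km,n)$. ∎

## V. Converses

The lower bounds in Theorem 2 are known. The three flattenings of $\langle m,p,n\rangle$ have ranks $pm$, $pn$ and $mn$, so (1) gives $K^*_{\rm linear}\ge R\ge M$.

Over a finite field, $K^*\ge\max\{pm,pn\}$ by [1, Lemma 2]. If $s\ge\min\{r,t\}$, then $A^\top B$ takes all $|\mathbb F|^{rt}$ values, while one response takes at most $|\mathbb F|^{rt/(mn)}$ values. Hence $K^*\ge mn$, as in [2].

The *dual exponent* is the supremum of all $a$ with $R(\lceil n^a\rceil,n,n)=n^{2+o(1)}$. It is at most $1/2$ over every field. This is [15, Corollary 2], based on [14], and we use it as stated in [9, Section 1]. If $R(\lceil n^a\rceil,n,n)<n^{2+\delta}$ for one $n\ge2$, tensor powers give the bound $O(n^{2+\delta})$ for all $n$. For $a>1/2$ this is impossible when $\delta$ is small enough. By (1), the second statement of Corollary 1 follows. The first is a case of Theorem 2.

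## VI. Asymptotically Exact Characterization of the Optimum Recovery Threshold

Put $D_1(\sigma)=\langle1,1,\sigma\rangle$, $D_2(\sigma)=\langle\sigma,1,1\rangle$ and $D_3(\sigma)=I_\sigma=\langle1,\sigma,1\rangle$. The tensor $S\otimes I_k$ computes a sum of $k$ values of $S$, and has the same output space as $S$.

### A. Conversions That Preserve the Number of Outputs

The tensors below have integer coefficients and are full over every field. All constants are independent of the field.

**Definition 1.** Write $(S_L)\succeq(T_L)$ if for every $\eta>0$ there are $\gamma,C>0$ with the following property. For all large $L$ there are positive integers $u,v\le e^{CL}$ and $k\le e^{\eta L}$ such that

$$u\odot S_L\otimes I_k\ \ge\ v\odot T_L,\qquad u\,c(S_L)\le(1+e^{-\gamma L})\,v\,c(T_L)$$

over every field with at least $C$ elements.

This relation is reflexive and transitive, and it respects tensor products: in each case one multiplies the respective values of $u$, $v$ and $k$.

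**Lemma 3.**

(a) Let $S$ be full. Any tensor with the same output space and a first input of dimension $a$ is a sum of $a\,c(S)$ tensors $S(\phi\,\cdot,\psi\,\cdot)$, with $\phi,\psi$ linear. Consequently, for any $T$,

$$c(T)\odot S\otimes I_k\ge c(S)\odot T,$$

with $k$ bounded by a fixed polynomial in the dimensions of $S$ and $T$.

(b) For $i\in\{1,2\}$ and $k=\lceil\sigma/\sigma'\rceil+1$, we have $\sigma'\odot D_i(\sigma)\otimes I_k\ge\sigma\odot D_i(\sigma')$.

In both conversions the two sides have the same output dimension.

*Proof.* (a) Choose a basis of the output space consisting of values $S(y_j,z_j)$. In this basis, each coordinate of the given tensor is a sum of $a$ products $\ell(y)\ell'(z)$ of linear forms. Each product contributes $S(\ell(y)y_j,\ell'(z)z_j)$. For the consequence, apply this to $c(T)\odot S$ and $c(S)\odot T$.

(b) The target multiplies each of $\sigma$ scalars by $\sigma'$ others. List these products in order and cut the list into $\sigma'$ runs of length $\sigma$. A run involves at most $k$ of the first scalars, so one copy of $D_i(\sigma)\otimes I_k$ computes it. ∎

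Consider the real vector space with a basis vector $[T]$ for each full tensor $T$. A vector $\xi=\sum\xi_T[T]$ with nonnegative coefficients represents the sequence $\bigotimes_TT^{\otimes\lfloor\xi_TL\rfloor}$. In particular, $0$ represents $\mathbf 1$. Put $X_i=[D_i(2)]/\ln2$. The following passage to an ordered vector space is standard; compare [19].

**Lemma 4.** The relation $\succeq$ extends to a preorder on the whole space with these properties.

1. Inequalities may be added, and multiplied by positive reals.
2. If $\xi+\eta X_3\succeq\zeta$ for every $\eta>0$, then $\xi\succeq\zeta$.
3. If all dimensions of $T$ are at most $b$, where $b\ge2$, then $O(\ln b)X_3\succeq[T]\succeq-O(\ln b)X_3$.
4. $[S\otimes T]$ is equivalent to $[S]+[T]$, and $[D_i(\sigma)]$ is equivalent to $(\ln\sigma)X_i$.

*Proof.* First consider nonnegative vectors. By Lemma 3(a), changing a bounded number of factors in each term gives an equivalent sequence. This absorbs the rounding of exponents. Hence inequalities may be added, and they may be scaled by $\lambda$ through the substitution $L\mapsto\lfloor\lambda L\rfloor$.

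Property 2 follows from Definition 1. Lemma 3(a) gives $c(T)\odot I_k\ge T$ and $T\otimes I_k\ge c(T)\odot\mathbf 1$ with $k=b^{O(1)}$. Their powers give property 3, with the second inequality read as $[T]+O(\ln b)X_3\succeq0$. Property 4 is immediate, except for $D_1$ and $D_2$, where it follows from Lemma 3(b).

Now suppose $\xi+\chi\succeq\zeta+\chi$. By induction, $j\xi+\chi\succeq j\zeta+\chi$ for all $j$. Dividing by $j$ and applying property 3 to $\chi$ gives $\xi+O(1/j)X_3\succeq\zeta$, so $\xi\succeq\zeta$. We may therefore compare arbitrary vectors after adding a common vector that makes both nonnegative. All four properties carry over. ∎

### B. Separating the Blocks of a Triangular Tensor

The next lemma is an exact form of the separation in [10, Proposition 3.1]. It is proved in the Appendix.

**Lemma 5.** For every $\eta\in(0,1)$ there are $\gamma,C>0$ such that the following holds when $J,|\mathbb F|\ge C$. Let $G=\sum_{w=1}^JG_w$, where the $G_w$ share leg $i$ and occupy disjoint blocks on each of the other two legs. Then there are integers $k$ and $Q\ge Q'\ge(1-J^{-\gamma})Q$ such that:

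(a) if $i\in\{1,2\}$, then $Q\odot G\otimes I_k\ge\bigoplus_{w=1}^JG_w\otimes D_i(Q')$, with $J\le Q\le J^{1+\eta}$ and $k\le J^\eta$;

(b) if $i=3$, then $Q\odot G\ge\bigoplus_{w=1}^{Q'}G_w\otimes I_k$, with $1\le Q\le J$ and $k=\lceil J^{1-\eta}\rceil$.

Call $E$ *triangular with shared leg $i$* if each of its other two legs is split into blocks $1,\dots,b$, where $b\ge2$, and $E$ vanishes on the block pairs $(\rho,\rho')$ with $\rho<\rho'$. Let $E_\rho$ be its restriction to the pair $(\rho,\rho)$.

**Lemma 6.** Suppose $E$ and all $E_\rho$ are full. Let $\theta_\rho=c(E_\rho)/\sum_{\rho'}c(E_{\rho'})$ and $H(\theta)=-\sum_\rho\theta_\rho\ln\theta_\rho$. Then

$$[E]\succeq\sum_\rho\theta_\rho[E_\rho]+H(\theta)X_i.$$

*Proof.* Fix a small $\delta>0$. Call a quantity *negligible* if, for large $L$, it is at most $e^{\eta(\delta)L}$, where $\eta(\delta)\to0$ as $\delta\to0$. Let $W\subset\{1,\dots,b\}^L$ consist of the words whose letter frequencies are all within $\delta$ of $\theta$. Then $|W|$ equals $e^{H(\theta)L}$ up to a negligible factor. Put $E_w=\bigotimes_lE_{w_l}$ and $G=\sum_{w\in W}E_w$, keeping only the blocks indexed by $W$.

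*Step 1: removing the off-diagonal blocks.* Write $E=E^{\rm d}+E^{\rm o}$ for the diagonal and off-diagonal parts. Expanding $E^{\rm d}=E-E^{\rm o}$ in every position gives

$$(E^{\rm d})^{\otimes L}=\sum_{Z\subset\{1,\dots,L\}}(-1)^{|Z|}(E^{\rm o})^{\otimes Z}\otimes E^{\otimes Z^c}.$$

By triangularity, the term $Z$ vanishes on the block pair $(w,w')$ unless $\sum_l(w_l-w'_l)\ge|Z|$. For $w,w'\in W$ this sum is at most $2b^2\delta L$. So $G$ is the restriction to $W$ of the sum of the terms with $|Z|\le2b^2\delta L$.

By Lemma 3(a), $E^{\rm o}$ is a sum of a bounded number of tensors $E(\phi\,\cdot,\psi\,\cdot)$. The truncated sum therefore consists of a negligible number of tensors $E^{\otimes L}(\phi\,\cdot,\psi\,\cdot)$. Hence $E^{\otimes L}\otimes I_k\ge G$ with $k$ negligible.

If $i=3$, then $c(G)=c(E)^L$. Otherwise $c(G)/c(E)^L$ is the probability that a word drawn from $\theta^{\otimes L}$ lies in $W$. This is $1-e^{-\Omega(L)}$ by Hoeffding's inequality.

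*Step 2: separation.* Apply Lemma 5 with $J=|W|$ and $\eta=\delta$. Using a negligible $I_k$, it converts $Q\odot G$ into a direct sum of tensors $E_w\otimes D_i(\sigma)$ with $w\in W$. Here $\sigma$ equals $e^{H(\theta)L}$ up to a negligible factor. The output dimension falls from $Q\,c(G)$ to $Q'c(G)$, a relative loss of $e^{-\Omega(L)}$.

*Step 3: making the summands equal.* Let $E^\theta=\bigotimes_\rho E_\rho^{\otimes\lfloor\theta_\rho L\rfloor}$ and $E^*=\bigotimes_\rho E_\rho^{\otimes\lfloor(\theta_\rho-\delta)L\rfloor}$. Then $E_w\cong E^*\otimes F_w$ and $E^\theta\cong E^*\otimes F$, where $F_w$ and $F$ are full and have negligible dimensions. Lemma 3(a) gives

$$c(F)\odot E_w\otimes I_k\ge c(F_w)\odot E^\theta$$

with one negligible $k$ for all $w$. So $c(F)$ copies of the direct sum yield copies of $E^\theta\otimes D_i(\sigma)$. Finally, one more negligible $I_k$ replaces $\sigma$ by $2^{\lfloor H(\theta)L/\ln2\rfloor}$. This is immediate for $i=3$ and follows from Lemma 3(b) otherwise. No outputs are lost in this step.

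All numbers of copies are $e^{O(L)}$. Choosing $\delta$ small in terms of $\eta$ verifies Definition 1. ∎

### C. From Polynomial Products to Matrix Products

Let $\mathbf a=(a_1,a_2,a_3)$ be a triple of positive integers, and let $\{i,j,l\}=\{1,2,3\}$. Let $T_l(\mathbf a)$ be the trilinear form of polynomial multiplication with lengths $a_i$ on leg $i$, $a_j$ on leg $j$, and $a_i+a_j-1$ on leg $l$. It is full and does not depend on $a_l$. In particular, $T_3(\mathbf a)=P(a_1,a_2)$.

The following splitting takes the place of the two degenerations in [10, Lemmas 4.1 and 4.2]. We write $\mathbf e_j$ for the $j$-th unit vector.

**Lemma 7.** Let $\sigma=a_1+a_2+a_3-1$. Then $T_l(\mathbf a+\mathbf e_j)\otimes D_i(\sigma)$ is triangular with shared leg $i$. Up to isomorphism, its diagonal blocks are $\sigma+1$ copies of $T_l(\mathbf a)$ and one copy of $T_j(\mathbf a)$.

*Proof.* By symmetry take $(i,j,l)=(1,2,3)$. Let $\mathcal P_h$ be the space of polynomials of degree $<h$. The tensor multiplies a vector in $\mathcal P_{a_2+1}^\sigma$ by $f\in\mathcal P_{a_1}$.

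For $1\le h<\sigma$, define

$$\partial:\mathcal P_h^{\sigma+1}\to\mathcal P_{h+1}^\sigma,\qquad(g_0,\dots,g_\sigma)\mapsto(xg_\rho-g_{\rho+1})_{0\le\rho<\sigma}.$$

This map is injective, since $\partial g=0$ forces $g_\rho=x^\rho g_0$ for all $\rho$, and $\deg g_\sigma<\sigma$.

For $F\in\mathcal P_{h+1}^\sigma$ let $\pi(F)=\sum_\rho x^{\sigma-1-\rho}F_\rho$. We have $\pi(\partial g)=x^\sigma g_0-g_\sigma$. So the coefficients of $\pi(F)$ in degrees $h,\dots,\sigma-1$ vanish on the image of $\partial$. They are linearly independent, as constant vectors $F$ show. The cokernel of $\partial$ has dimension $\sigma-h$, so these coefficients are coordinates on it.

Use this with $h=a_2$ on the input and $h=a_1+a_2-1$ on the output. Multiplication by $f$ commutes with $\partial$. This gives the triangular form, with $\sigma+1$ blocks $P(a_1,a_2)$ on the images of $\partial$.

Multiplication by $f$ also commutes with $\pi$. On the cokernels it therefore sends $(w_0,\dots,w_{a_1+a_3-2})$ to $(\sum_\mu f_\mu w_{\rho+a_1-1-\mu})_{0\le\rho<a_3}$. After reversing $f$, this is $T_2(\mathbf a)$. ∎

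**Lemma 8.** For every rational $\lambda\in(0,1)$,

$$0\succeq\tau:=(1-\lambda)X_1+\lambda X_2+\lambda(1-\lambda)X_3.$$

*Proof.* Choose positive integers $\boldsymbol\alpha=(\alpha_1,\alpha_2,\alpha_3)$ with $\alpha_3=\alpha_1+\alpha_2$ and $\lambda=\alpha_1/\alpha_3$. Put $\beta_j=\alpha_j/(2\alpha_3)$, so that $\sum_j\beta_j=1$. Implied constants may depend on $\boldsymbol\alpha$.

Let $\nu\ge2$, and let $\mathbf a$ lie coordinatewise between $\nu\boldsymbol\alpha$ and $(\nu+1)\boldsymbol\alpha$. Then $\sigma=2\alpha_3\nu+O(1)$, and all three tensors $T_l(\mathbf a)$ have output dimension $\alpha_3\nu+O(1)$.

Apply Lemma 6 to the splitting in Lemma 7. Each $\theta_\rho$ is $(1+O(1/\nu))/(\sigma+2)$. The relative entropy of $\theta$ from the uniform distribution is thus $O(\nu^{-2})$, and

$$H(\theta)-\ln\sigma=2/\sigma+O(\nu^{-2}).$$

By property 3 of Lemma 4, an error $O(\nu^{-2})$ in a coefficient costs at most $O(\nu^{-2}\ln\nu)X_3$. Hence

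$$[T_l(\mathbf a+\mathbf e_j)]\succeq\Big(1-\frac1\sigma\Big)[T_l(\mathbf a)]+\frac1\sigma[T_j(\mathbf a)]+\frac2\sigma X_i-O\Big(\frac{\ln\nu}{\nu^2}\Big)X_3.\tag{4}$$

Write $\xi_l(\nu)=[T_l(\nu\boldsymbol\alpha)]$ and $\bar\xi=\sum_l\beta_l\xi_l$. Pass from $\nu\boldsymbol\alpha$ to $(\nu+1)\boldsymbol\alpha$ by $\alpha_j$ unit steps in each direction $j$. A step in direction $j$ leaves $T_j$ unchanged, and (4) applies to the other two tensors.

The coefficients of the $[T]$ terms in (4) are nonnegative, so these boundedly many inequalities can be substituted into one another. Terms of second order in $1/\nu$ join the error. Since $\sum_{j\ne l}\beta_j(\xi_j-\xi_l)=\bar\xi-\xi_l$, the result is

$$\xi_l(\nu+1)\succeq\Big(1-\frac1\nu\Big)\xi_l(\nu)+\frac1\nu\bar\xi(\nu)+\frac2\nu\sum_{j\ne l}\beta_jX_{6-j-l}-O\Big(\frac{\ln\nu}{\nu^2}\Big)X_3.\tag{5}$$

Average (5) with the weights $\beta_l$. Because $4(\beta_2\beta_3X_1+\beta_1\beta_3X_2+\beta_1\beta_2X_3)=\tau$, we get

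$$\bar\xi(\nu+1)\succeq\bar\xi(\nu)+\tau/\nu-O(\nu^{-2}\ln\nu)X_3.$$

The errors are summable, so $\bar\xi(\nu)\succeq(\ln\nu)\tau-O(1)X_3$. Inserting this in (5) with $l=3$ gives

$$\nu\,\xi_3(\nu+1)\succeq(\nu-1)\,\xi_3(\nu)+(\ln\nu)\tau-O(1)X_3.$$

Summing over $\nu$ yields $\xi_3(\nu+1)\succeq(\ln\nu)\tau-O(1)X_3$.

On the other hand, evaluation and interpolation compute $P(a,b)$ with as many multiplications as it has outputs. So $0\succeq\xi_3(\nu+1)$. It follows that $O(1/\ln\nu)X_3\succeq\tau$ for every $\nu\ge2$, and property 2 of Lemma 4 finishes the proof. ∎

### D. Proofs of Theorems 3 and 2

*Proof of Theorem 3.* Fix a rational $\lambda\in(0,1)$, and let $\eta>0$ be small in terms of $\lambda$ and $\varepsilon$. By Lemma 8, for large $L$,

$$u\odot I_k\ge v\odot\langle m_0,p_0,n_0\rangle,\qquad u\le(1+e^{-\Omega(L)})\,v\,m_0n_0.\tag{6}$$

Here $m_0,p_0,n_0$ are within a factor 2 of $e^{\lambda L}$, $e^{\lambda(1-\lambda)L}$, $e^{(1-\lambda)L}$, respectively. Also $v\le e^{O(L)}$, and we may take $k=\lfloor e^{\eta L}\rfloor$.

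We first remove $I_k$. Apply Lemma 2 with $J=k^2$. Let $f_j$ and $g_j$ be arbitrary polynomials with exponents in $U_j$ and $V_j$. Multiply $\sum_jf_j$ by $\sum_jg_j$ and keep only the exponents in $\bigcup_j(U_j+V_j)$. What remains is $\sum_jf_jg_j$.

This is a sum of $J$ tensors sharing leg 3, each of which restricts to $\langle\kappa,1,\kappa\rangle$. It costs at most $\Gamma+\Gamma'$ multiplications if $|\mathbb F|\ge\Gamma+\Gamma'$. Lemma 5(b), with parameter $1/2$, gives

$$u'\odot\mathbf 1\ge v'\odot\langle\kappa,k,\kappa\rangle,\qquad u'\le(1+e^{-\Omega(L)})\,v'\kappa^2,\tag{7}$$

where $u'=Q(\Gamma+\Gamma')$, $v'=Q'\le k^2$ and $\kappa\le e^{101\eta L}$.

Let $T=\langle\kappa m_0,p_0,\kappa n_0\rangle$, $w=vv'$ and $\rho=\lceil uu'/w\rceil$. By (6) and (7),

$$w\rho\odot\mathbf 1\ge w\odot T,\qquad\rho\le(1+e^{-\Omega(L)})\,c(T),\qquad w\le e^{CL}$$

for a constant $C$ independent of $L$. As in Schönhage's argument [16], iterating gives $w\rho^j\odot\mathbf 1\ge w\odot T^{\otimes j}$. Fix $j\ge C/\eta$, and set

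$$m_1=w(\kappa m_0)^j,\qquad p_1=p_0^j,\qquad n_1=(\kappa n_0)^j.$$

Since $w\odot T^{\otimes j}\ge\langle m_1,p_1,n_1\rangle$ and $j$ is fixed,

$$R(p_1,m_1,n_1)\le(1+e^{-\Omega(L)})\,m_1n_1.$$

Moreover $\ln m_1\le(\lambda+103\eta)jL$ and $\ln n_1\le(1-\lambda+103\eta)jL$.

Now suppose that $|\mathbb F|\ge mn$ and that, for a large real number $Y$,

$$\ln p\le Y,\qquad(1-\lambda)\ln m\ge(1+\varepsilon)Y,\qquad\lambda\ln n\ge(1+\varepsilon)Y.\tag{8}$$

Take the least $L$ with $p_1\ge e^Y$, so that $jL=Y/(\lambda(1-\lambda))+O(1)$. For small enough $\eta$, both $m/m_1$ and $n/n_1$ are at least $e^{\Omega(Y)}$, and the field is large enough for (6) and (7). Tiling the output gives

$$R(p,m,n)\le\lceil m/m_1\rceil\lceil n/n_1\rceil R(p_1,m_1,n_1)\le(1+e^{-\Omega(Y)})\,mn.\tag{9}$$

Finally, assume (2). By symmetry of $R$, let $p=d_1$. Put $Y=(1-\varepsilon)\ln m\ln n/\ln(mn)$, which is at least $\frac{1-\varepsilon}2\ln d_2$. Conditions (8) hold for all $\lambda$ in

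$$\big[(1+\varepsilon)Y/\ln n,\ \ 1-(1+\varepsilon)Y/\ln m\big].$$

This interval lies in $(0,1)$ and has length $\varepsilon^2$. It therefore contains a multiple of $1/\lceil\varepsilon^{-2}\rceil$. Only finitely many values of $\lambda$ are needed, so the constants in (9) depend only on $\varepsilon$. ∎

*Proof of Theorem 2.* Section V gives the lower bounds, and $K^*\le K^*_{\rm linear}$. For the upper bound, let $k=\lfloor d_2^{\varepsilon/4}\rfloor$, and let $d_i'=\lceil d_i/k\rceil$ for $i=2,3$. Then $\ln d_i'\ge(1-\varepsilon/4)\ln d_i$, so $(d_1,d_2',d_3')$ satisfies (2) with $\varepsilon/2$ in place of $\varepsilon$.

Pad the two larger parameters to $kd_2'$ and $kd_3'$ with zero blocks. Theorems 1 and 3 give

$$K^*_{\rm linear}\le(1+Ck^{-1/52})\big(1+(d_2')^{-\delta'}\big)(kd_2')(kd_3')$$

for some $\delta'=\delta'(\varepsilon)>0$. Since $kd_i'\le d_i+k$, this is at most $(1+d_2^{-\delta})M$ for a suitable $\delta>0$ and all large $d_2$. ∎

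## VII. Concluding Remarks

Under (2), the optimum recovery threshold, the bilinear complexity and the cut-set bound agree to first order. In this range, tolerating arbitrarily many stragglers is asymptotically free. Under the assumptions of Theorem 2, nonlinear codes offer no first-order gain. The constants in our constructions are large, and we make no claim for small partitions.

We have not removed the factor of 2 for every partition. The boundary case $\varepsilon=0$ of (2) is open, and so is the range beyond it, including $p=m=n$. There the ratio $K^*_{\rm linear}/R$ is the natural quantity to determine. Theorem 1 still applies, but $R(p,km,kn)$ may be much smaller than $k^2R(p,m,n)$.

## Appendix: Proof of Lemma 5

The construction in [10] removes unwanted terms by a degeneration with quadratic weights. We use a quadratic function in many variables, as in Behrend's construction [17], to move those terms onto a small set of discarded outputs. Lee [9] also avoids a degeneration by restricting weights, at a constant-factor cost. Discarding a small set of atypical indices, here and in Step 1 of Lemma 6, is familiar from non-rigidity arguments such as [18].

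Choose an integer $\mu\ge10/\eta$, then a large integer $\ell$, and then a small $\delta>0$. Put $q=\mu\ell$. For a large $d$, to be specified, let

$$\mathcal Q=\{0,\dots,q-1\}^d,\qquad\Lambda=\{0,\dots,\ell-1\}^d,\qquad Q=q^d.$$

A polynomial in $x=(x_1,\dots,x_d)$ with exponents in $\mathcal Q$ is determined by its values on a grid of $Q$ points. We take a grid with nonzero coordinates, so that negative powers can also be evaluated. This requires only $|\mathbb F|>q$.

For $v\in\mathcal Q$, let $Z(v)$ be the set of coordinates with $v_j<\ell$ or $v_j\ge q-\ell$. Then

$$y,y'\in\Lambda\text{ agree on }Z(v)\quad\Longrightarrow\quad v+y-y'\in\mathcal Q.\tag{10}$$

Call $v$ *good* if $|Z(v)|\le3d/\mu$. By Hoeffding's inequality, all but an $e^{-\Omega(d)}$ fraction of $\mathcal Q$ is good.

Color $\Lambda$ so that distinct points of the same color have equal Euclidean norm and differ in more than $4\delta d$ coordinates. Greedy coloring uses at most $d\ell^2$ times the volume of a Hamming ball of radius $4\delta d$. For small $\delta$ and large $d$, this is at most $2^d$.

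**Part (a).** By symmetry let $i=1$. Take $d$ with $\ell^{d-1}<J\le\ell^d$, and identify the indices $w$ with distinct points of $\Lambda$. For large $\ell$ and $J$, we have $J\le Q\le J^{1+\eta}$.

Consider the good $v$ for which $w\cdot v$ is within $\delta d$ of its mean over $\mathcal Q$. By Hoeffding's inequality, for every $w$ we can choose a set $\mathcal V_w$ of such points, of a common size $Q'=(1-e^{-\Omega(d)})Q$. We must compute $G_w(a_w,b_{w,v})$ for all $w$ and all $v\in\mathcal V_w$, where the $a_w$ and $b_{w,v}$ are independent inputs.

Give the pair $(w,v)$ the label $(Z(v),\,w|_{Z(v)},\,\text{color of }w)$. The number $k$ of labels is at most $4^d\ell^{3d/\mu}\le J^\eta$. For a label $\chi=(Z,z,\text{color})$, define

$$a^\chi(x)=\sum_{w'}a_{w'}x^{w'},\qquad b^\chi(x)=\sum_{(w,v)\text{ with label }\chi}b_{w,v}\,x^{v-w}.$$

The first sum runs over the indices $w'$ of that color with $w'|_Z=z$.

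One copy of $G\otimes I_k$ evaluates $\sum_\chi G(a^\chi(x),b^\chi(x))$ at one point. The component of this sum in output block $w$ consists of terms

$$G_w(a_{w'},b_{w,v})\,x^{v+w'-w},$$

where $v\in\mathcal V_w$, and $w'$ has the color of $w$ and agrees with $w$ on $Z(v)$. By (10), all exponents lie in $\mathcal Q$. So $Q$ copies recover all coefficients.

If $w'\ne w$, equality of norms gives $w\cdot(w'-w)=-\|w'-w\|^2/2<-2\delta d$. Hence $v+w'-w\notin\mathcal V_w$. For $v\in\mathcal V_w$, the coefficient of $x^v$ in block $w$ is therefore exactly $G_w(a_w,b_{w,v})$.

**Part (b).** Take $d$ with $q^d\le J<q^{d+1}$. Let $\mathcal V$ consist of the good $v$ for which $\|v\|^2$ is within $\delta d$ of its mean over $\mathcal Q$. Then $Q'=|\mathcal V|\ge(1-e^{-\Omega(d)})Q$. Index the first $Q'$ summands of $G$ by $\mathcal V$, and set the inputs of the others to zero.

For $v\in\mathcal V$, sort the points $y\in\Lambda$ that vanish on $Z(v)$ by their color and by the value of $v\cdot y$. For large $\ell$ and $J$, some class has size at least

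$$\frac{\ell^{(1-3/\mu)d}}{2^d\,dq\ell}\ge J^{1-\eta}.$$

Let $\Lambda_v$ consist of $k=\lceil J^{1-\eta}\rceil$ points of this class. For independent inputs $a_{v,y}$ and $b_{v,y}$ to $G_v$, we have

$$G\Big(\sum_{v,\,y\in\Lambda_v}a_{v,y}x^{v+y},\ \sum_{v,\,y\in\Lambda_v}b_{v,y}x^{-y}\Big)=\sum_v\sum_{y,y'\in\Lambda_v}G_v(a_{v,y},b_{v,y'})\,x^{v+y-y'}.$$

By (10), $Q$ copies of $G$ recover all coefficients. If $y\ne y'$, then

$$\|v+y-y'\|^2=\|v\|^2+\|y-y'\|^2>\|v\|^2+4\delta d,$$

so this exponent is outside $\mathcal V$. For $v\in\mathcal V$, the coefficient of $x^v$ is therefore $\sum_{y\in\Lambda_v}G_v(a_{v,y},b_{v,y})$, which is the output of $G_v\otimes I_k$.

In both parts $d=\Theta(\ln J)$, so the loss $e^{-\Omega(d)}$ is at most $J^{-\gamma}$ for some $\gamma>0$. ∎

## References

[1] Q. Yu, M. A. Maddah-Ali, A. S. Avestimehr, "Straggler mitigation in distributed matrix multiplication: Fundamental limits and optimal coding," *IEEE Trans. Inf. Theory*, 2020. arXiv:1801.07487.

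[2] Q. Yu, M. A. Maddah-Ali, A. S. Avestimehr, "Polynomial codes: An optimal design for high-dimensional coded matrix multiplication," *NIPS*, 2017.

[3] S. Dutta, M. Fahim, F. Haddadpour, H. Jeong, V. Cadambe, P. Grover, "On the optimal recovery threshold of coded matrix multiplication," arXiv:1801.10292.

[4] Q. Yu, A. S. Avestimehr, "Entangled polynomial codes for secure, private, and batch distributed matrix multiplication: Breaking the 'cubic' barrier," arXiv:2001.05101.

[5] Z. Jia, S. A. Jafar, "Cross subspace alignment codes for coded distributed batch computation," arXiv:1909.13873.

[6] H. Cohn, R. Kleinberg, B. Szegedy, C. Umans, "Group-theoretic algorithms for matrix multiplication," *FOCS*, 2005.

[7] R. W. Brockett, D. Dobkin, "On the number of multiplications required for matrix multiplication," *SIAM J. Comput.* 5, 1976.

[8] D. Coppersmith, "Rapid multiplication of rectangular matrices," *SIAM J. Comput.* 11, 1982.

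[9] K. Lee, "Optimal bilinear complexity for thin rectangular matrix multiplication," arXiv:2612.07975.

[10] OpenAI, "An upper bound of 9/4 for the matrix multiplication exponent," preprint, October 2026.

[11] P. Uznański, "Rectangular matrix multiplication from polynomial products," arXiv:2610.10494.

[12] A. Amanov, M. van den Berg, J. Zuiddam, "Multiplying matrices via polynomials: Exposition and barriers," arXiv:2610.30054.

[13] M. L. Doğan, V. Lysikov, K. Sakabe, M. Walter, "Tensor value and the 9/4 bound for matrix multiplication," arXiv:2611.09716.

[14] OpenAI, "The matrix multiplication exponent is nine fourths," preprint, November 2026.

[15] V. Vassilevska Williams, "The exponents for rectangular matrix multiplication are also tight," preprint, 2026.

[16] A. Schönhage, "Partial and total matrix multiplication," *SIAM J. Comput.* 10, 1981.

[17] F. A. Behrend, "On sets of integers which contain no three terms in arithmetical progression," *Proc. Natl. Acad. Sci. USA* 32, 1946.

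[18] J. Alman, "Kronecker products, low-depth circuits, and matrix rigidity," *STOC*, 2021.

[19] T. Fritz, "Resource convertibility and ordered commutative monoids," *Math. Structures Comput. Sci.* 27, 2017.
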